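\documentclass[a4paper, 11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\laminar}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Approximation Schemes for\\ Maximum Stable Matching with Ties and Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-8mm}
\begin{abstract}
We study in which markets the approximation ratio $\frac32$ for maximum stable matching with ties can be replaced with $1+\eps$.
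Suppose that every agent has a weak order and a matroid constraint of bounded rank on its contracts, and that the market graph comes from a subgraph-closed class.
If the class has strongly sublinear separators, then a local search over tie-breakings is an approximation scheme with running time $|E|^{{\rm poly}(1/\eps)}$, where $E$ is the set of contracts.
If it does not, then no such scheme exists, under a circuit lower bound hypothesis for {\sc 3sat}.

For unbounded quotas, we give approximation schemes for laminar constraints of bounded nesting in planar, minor-free and geographic markets.
For the hospitals/residents problem with ties and its many-to-many version, these schemes run in time $f(\eps)|E|^{O(1)}$, and we also obtain a fixed-parameter approximation scheme for treewidth, for which the exact problem is W[1]-hard.
All our algorithms return exactly stable matchings. They rest on a quantitative rural hospitals theorem for matroid constraints.
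\end{abstract}

\section{Introduction}
In the {\em stable marriage} and {\em college admission} problems of Gale and Shapley \cite{GS62}, agents on two sides rank their possible partners strictly.
A stable matching then exists, and by the {\em rural hospitals theorem} \cite{Roth86}, each agent has the same number of partners in all stable matchings.
Both facts survive under nested quotas, such as common quotas for colleges \cite{BFIM10} and quotas for classes of students \cite{Huang10}.
Fleiner \cite{Fleiner01,Fleiner03} proved them for arbitrary matroid constraints.

When preferences have ties, stable matchings can differ in size, and one would like to find a large one.
In the one-to-one setting this is the NP-hard problem {\sc max-smti} \cite{MIIMM02}.
It has $\frac32$-approximation algorithms due to McDermid \cite{McDermid09}, Paluch \cite{Paluch14} and Kir\'aly \cite{Kiraly13}, and a $(1+\frac1e)$-approximation algorithm due to Lam and Plaxton \cite{LP19} if only one side has ties.
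Yokoi \cite{Yokoi21} obtained the ratio $\frac32$ for many-to-many matching with laminar constraints, and Cs\'aji, Kir\'aly and Yokoi \cite{CKY} obtained it for all matroids.
Dudycz, Manurangsi and Marcinkowski \cite{DMM21} showed that $\frac32$ is best possible under the Small Set Expansion Hypothesis.
The problem is APX-hard even for lists of length at most four \cite{IMO09}.

\smallskip
This paper asks which markets are responsible for this barrier.
The question is natural because actual markets have structure: students, for instance, tend to list nearby schools.
Work on structured markets has concentrated on exact algorithms, and the exact problem stays hard.
It is NP-hard on planar graphs \cite{AGRSZ18}.
It is W[1]-hard for treewidth $t$, with no $f(t)n^{o(t)}$-time algorithm under the Exponential Time Hypothesis \cite{GSZ17}.
To our knowledge, no approximation scheme was known even for planar {\sc max-smti}.

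The difficulty is that stability is not preserved by cutting and pasting.
If we solve the pieces of a market separately, blocking contracts appear along the cuts.
Resolving one of them can start a chain of rejections that runs through the entire market.

\bigskip
\noindent\textbf{\textsf{Our Contribution.}}~
We show that such chains hardly affect how many contracts the agents receive.
We define the {\em defect} of a matching $S$, a measure of its instability.
If ties are broken in favor of $S$, then any stable matching of the resulting instance gives the agents the same numbers of contracts as $S$, up to a total error of twice the defect (Lemma~\ref{lem:repair}).
This holds for arbitrary matroids and has three consequences.

\begin{itemize}
\item {\em A dichotomy for bounded ranks} (Theorems~\ref{thm:main} and~\ref{thm:dichotomy}).
On every subgraph-closed class with strongly sublinear separators, a local search is a polynomial-time approximation scheme (PTAS) with running time $|E|^{{\rm poly}(1/\eps)}$.
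It changes a few contracts, breaks ties in favor of the result, and reruns the Gale--Shapley algorithm.
On every other subgraph-closed class, no scheme with such a running time exists, unless {\sc 3sat} has circuits of size $2^{s^{\gamma}}$ for every $\gamma>0$ and infinitely many lengths $s$.
The local search also approximates other objectives, such as the minimum size.

\item {\em Schemes for unbounded quotas} (Theorem~\ref{thm:quotas}).
The laminar model of \cite{Yokoi21}, with a bounded level of nesting, has a PTAS if the graph formed by the constraints excludes a fixed minor, or if the market is geographic.
With one quota per agent and no parallel contracts, the running time is $f(\eps)|E|^{O(1)}$, where $f(\eps)=2^{O(\eps^{-1}\log(1/\eps))}$ on planar graphs.

\item {\em A scheme for treewidth} (Theorem~\ref{thm:tw}).
In the last setting, a $(1-\eps)$-fraction of the optimum can be attained in time $(t/\eps)^{O(t)}|E|^{O(1)}$ on graphs of treewidth $t$, in contrast to the lower bound of \cite{GSZ17}.
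\end{itemize}
We do not improve the ratio $\frac32$ for unrestricted markets.

We build on the following ideas.
For defect zero, Lemma~\ref{lem:repair} is essentially Fleiner's rural hospitals theorem.
For one-to-one markets, the trade-off between size and blocking pairs is studied in \cite{BMM10}, and Chen, Skowron and Sorge \cite{CSS21} bound the effect of a swap in a preference list on the set of matched agents.
Local search has been used as a heuristic for {\sc max-smti} \cite{Munera15}.
Its analysis through separators was developed for packing and covering problems \cite{MR10,CH12,CG15,HQ17}.
For unbounded quotas we use shifting \cite{Baker94,HM85}, Dvo\v{r}\'ak's overlays \cite{Dvorak18}, and the rounding of counters along a balanced tree decomposition due to Lampis \cite{Lampis14}.
Our new ingredients are the defect bound for matroids and the relaxations that make these methods apply to stability.

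\bigskip
\noindent\textbf{\textsf{Paper Organization.}}~
Section~\ref{sec:formulation} sets up the model, and Section~\ref{sec:alg} presents the local search.
Section~\ref{sec:repair} proves the key lemma.
Section~\ref{sec:correctness} analyzes the approximation guarantee, and Section~\ref{sec:time} gives the upper and lower bounds on the running time.
Section~\ref{sec:quotas} treats unbounded quotas.

\smallskip
We write $S+e$ for $S\cup\{e\}$, $S-e$ for $S\setminus\{e\}$, and $z^+$ for $\max\{z,0\}$. We always assume $0<\eps\le\frac12$.

\section{Problem Formulation}\label{sec:formulation}
An instance $I=(W,F,E,\{\I_a,P_a\}_{a\in W\cup F})$ has a set $W$ of {\em workers}, a set $F$ of {\em firms}, and a set $E$ of {\em contracts}.
Workers and firms are called {\em agents}.
Each contract has two {\em ends}, a worker and a firm, and parallel contracts are allowed.
For $S\subseteq E$, let $S_a$ be the set of contracts in $S$ having $a$ as an end. We assume $E_a\ne\emptyset$ for all $a$.

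Each agent $a$ has a matroid $(E_a,\I_a)$ with rank function $\rk_a$, given by an independence oracle, and a preference list $P_a$ on $E_a$ that may contain ties.
We write $e\succ_a e'$ for strict preference and $e\succeq_a e'$ for weak preference.
The {\em rank} of $I$ is $\max_a\rk_a(E_a)$.

A set $M\subseteq E$ is a {\em matching} if $M_a\in\I_a$ for every $a$.
A contract $e\in E_a\setminus M$ is {\em free for $a$} in $M$ if $M_a+e\in\I_a$, or if $M_a+e-e'\in\I_a$ for some $e'\in M_a$ with $e\succ_a e'$.
Thus $e$ is not free for $a$ exactly when $M_a+e$ contains a circuit $C$ and $e'\succeq_a e$ for all $e'\in C$.
A matching is {\em stable} if no contract outside it is free for both of its ends.
We denote the maximum size of a stable matching by $\OPT$ or $\OPT(I)$.

A stable matching is an inclusion-wise maximal common independent set of two matroids. Hence it has at least half the size of any matching.

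\begin{theorem}[Fleiner \cite{Fleiner01,Fleiner03}]\label{thm:Fleiner}
An instance without ties has a stable matching, and one can be found in polynomial time with $O(|E|^2)$ oracle calls.
\end{theorem}

The {\em market graph} $G(I)$ is the simple bipartite graph on $W\cup F$ in which two agents are adjacent if they share a contract.

\begin{definition}\label{def:sep}
A subgraph-closed class $\G$ has {\em strongly sublinear separators} if there are $\beta>0$ and $0<\eta<1$ with the following property.
The vertex set of every $n$-vertex graph in $\G$ is a union $X\cup Y$ such that no edge joins $X\setminus Y$ to $Y\setminus X$, both of these sets have size at most $2n/3$, and $|X\cap Y|\le\beta n^{1-\eta}$.
\end{definition}

A {\em load objective} is a function $\varphi(M)=\sum_a\varphi_a(|M_a|)$, where each $\varphi_a$ is integer-valued and satisfies $|\varphi_a(j+1)-\varphi_a(j)|\le1$.

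\begin{remark}
Instances of {\sc max-smti} have rank one.
Planar graphs and all proper minor-closed classes have strongly sublinear separators.
In general, these classes are exactly the subgraph-closed classes of polynomial expansion \cite{DN16}.

The choices $\varphi_a(j)=j$ and $\varphi_a(j)=-j$ give the maximum and minimum size problems.
The choice $\varphi_a(j)=\min\{j,\ell_a\}$ measures how well lower quotas $\ell_a$ are met.
\end{remark}

\section{Algorithm}\label{sec:alg}
For a matching $S$, we define an auxiliary instance $I^S$ without ties.
In each tie of each list, put the contracts of $S$ first and the other contracts after them, and order each of the two groups by index.
Let $K(S)$ be the stable matching of $I^S$ computed by Theorem~\ref{thm:Fleiner}.
A contract that is free for an agent in $I$ is also free for that agent in $I^S$.
Therefore $K(S)$ is stable in $I$, whether or not $S$ is.

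\begin{algorithm}[htb]
\caption{\sf ~Local search over tie-breakings}\label{alg1}
\begin{algorithmic}[1]
\REQUIRE An instance $I$, a load objective $\varphi$, and a positive integer $h$.
\ENSURE A stable matching $M$ of $I$.
\STATE Set $M\gets K(\emptyset)$.
\STATE While some matching $S$ has $|S\triangle M|\le h$ and $\varphi(K(S))>\varphi(M)$, set $M\gets K(S)$.
\STATE Return $M$.
\end{algorithmic}
\end{algorithm}

The matching $S$ is close to $M$, but $K(S)$ may be far from both.
The algorithm does not compute any separator or embedding.

\begin{theorem}\label{thm:main}
Let $\G$ be a class as in Definition~\ref{def:sep}, and let $r\ge1$.
There is $h=O\bigl(r\,(r^2/\eps)^{1/\eta}\bigr)$ such that, for every instance of rank at most $r$ with $G(I)\in\G$, the output $M$ of Algorithm~\ref{alg1} satisfies
\[\varphi(M)\ge\varphi(N)-\eps|N|\qquad\text{for every stable matching $N$.}\]
In particular, $\varphi_a(j)=j$ gives $|M|\ge(1-\eps)\OPT$.
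\end{theorem}

The converse uses the following weak form of the nonuniform Exponential Time Hypothesis.
\begin{quote}
(H) There is $\gamma>0$ such that, for all sufficiently large $s$, no circuit of size $2^{s^\gamma}$ decides {\sc 3sat} on the formulas of length at most $s$.
\end{quote}

\begin{theorem}\label{thm:dichotomy}
Let $\G$ be a subgraph-closed class of bipartite graphs.
Consider the problem of finding a stable matching of size at least $(1-\eps)\OPT$ in instances with $G(I)\in\G$.
\begin{enumerate}
\item[(i)] If $\G$ has strongly sublinear separators, then for every fixed rank the problem can be solved in time $|E|^{{\rm poly}(1/\eps)}$.
\item[(ii)] Otherwise, assuming {\rm(H)}, it cannot be solved in time $|E|^{{\rm poly}(1/\eps)}$, even for partition matroids of rank at most four.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:correctness}, and Theorem~\ref{thm:dichotomy} in Section~\ref{sec:time}.

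\section{Repairing Almost Stable Matchings}\label{sec:repair}
The number of blocking contracts is too coarse a measure for our purpose, because one vacant seat can create any number of them.
We use the following measure instead.

\begin{definition}[Defect]
Let $S$ be a matching.
An {\em excuse} for $S$ is a triple $(a,A,Y)$, where $a$ is an agent, $A\subseteq S_a$, $Y\subseteq E_a\setminus S$, and $s\succeq_a y$ for all $s\in A$ and $y\in Y$.
It {\em covers} the contracts in $Y$, and its {\em cost} is $\rk_a(A\cup Y)-|A|$.
The {\em defect} $\df(S)$ is the minimum total cost of a family of excuses covering $E\setminus S$.
\end{definition}

If $e$ is not free for $a$ and $C$ is the circuit in $S_a+e$, then $(a,C-e,\{e\})$ is an excuse of cost zero.
So stable matchings have defect zero.
Any single contract can be covered at cost at most one, and all of $E_a\setminus S$ can be covered at cost at most $\rk_a(E_a)$, by taking $A=\emptyset$.

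\begin{lemma}\label{lem:repair}
Let $S$ be a matching and let $K$ be any stable matching of $I^S$. Then
\[\sum_{a\in W\cup F}\bigl||K_a|-|S_a|\bigr|\le2\,\df(S).\]
Consequently, $|K|\ge|S|-\df(S)$, and $\varphi(K)\ge\varphi(S)-2\,\df(S)$ for every load objective $\varphi$.
\end{lemma}
\begin{proof}
Let $U=S\cup K$.
For each agent $a$, let $R_a$ be the maximal independent subset of $U_a$ chosen by the greedy algorithm, in the order of $a$'s list in $I^S$.
Then
\begin{equation}\label{eq:greedy}
|R_a|=\rk_a(U_a)\ge\max\{|S_a|,|K_a|\},
\end{equation}
and no element of $R_a$ is spanned by the elements of $U_a$ that precede it.
Put $R_W=\bigcup_{w\in W}R_w$ and $R_F=\bigcup_{f\in F}R_f$. We bound the size of $R_W\cap R_F$.

Take $e\in S\setminus K$.
Since $K$ is stable in $I^S$, the contract $e$ has an end $a$ for which it is the last element of a circuit in $K_a+e$.
Hence $e\notin R_a$, and so $e\notin R_W\cap R_F$.

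Next, fix a family of excuses of total cost $\df(S)$ that covers $E\setminus S$, and let $(a,A,Y)$ be one of them.
By the construction of $I^S$, every element of $A$ precedes every element of $Y$.
Start with the independent set $A\subseteq U_a$ and add the elements of $Y\cap R_a$ in order.
None of them is spanned by the earlier ones, so $A\cup(Y\cap R_a)$ is independent.
This gives $|Y\cap R_a|\le\rk_a(A\cup Y)-|A|$.
Every contract of $(R_W\cap R_F)\setminus S$ lies in $Y\cap R_a$ for some excuse in the family, so there are at most $\df(S)$ such contracts.

We have shown that $|R_W\cap R_F|\le|S\cap K|+\df(S)$. Since $R_W\cup R_F\subseteq U$,
\[|R_W|+|R_F|\le|S\cup K|+|S\cap K|+\df(S)=|S|+|K|+\df(S).\]
Together with \eqref{eq:greedy}, this yields
\[\sum_a\bigl||K_a|-|S_a|\bigr|\le\sum_a\bigl(2|R_a|-|K_a|-|S_a|\bigr)
=2\bigl(|R_W|+|R_F|-|K|-|S|\bigr)\le2\,\df(S).\]
The two consequences follow because each contract has two ends and each $\varphi_a$ is $1$-Lipschitz.
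\end{proof}

In particular, $\OPT=\max_S\,(|S|-\df(S))$, where $S$ ranges over all matchings.
Thus stability can be replaced with a penalty without changing the optimal value.

\section{Correctness}\label{sec:correctness}
We use the following standard consequence of separators \cite{Frederickson87,HQ17}. A proof is given in Appendix~\ref{app:division}.

\begin{lemma}\label{lem:division}
Let $\G$ be as in Definition~\ref{def:sep}, and let $0<\delta\le1$.
There is $c=O(\delta^{-1/\eta})$ such that the vertex set $V$ of any graph in $\G$ is a union of sets $V_1,\dots,V_p$ of size at most $c$, where each edge lies inside some $V_j$ and $\sum_j|V_j|\le(1+\delta)|V|$.
\end{lemma}

Put $\delta=\eps/(120r^2)$, take $c$ from Lemma~\ref{lem:division}, and let $h=2rc$.
Let $M$ be the output of Algorithm~\ref{alg1} and let $N$ be any stable matching.
Let $V$ be the set of agents having a contract in $M\cup N$.
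Since $|M|\le2|N|$, we have $|V|\le6|N|$.

Apply Lemma~\ref{lem:division} to the subgraph of $G(I)$ induced by $V$.
Let $B$ be the set of agents lying in at least two of the sets $V_j$, and put $B_j=V_j\cap B$ and $X_j=V_j\setminus B$.
An agent lying in $\mu\ge2$ sets has $\mu\le2(\mu-1)$, so
\begin{equation}\label{eq:boundary}
\sum_j|B_j|\le2\delta|V|\le12\delta|N|.
\end{equation}
Observe that if $a\in X_j$, then every neighbor of $a$ in $V$ belongs to $V_j$.

For each $j$, we combine the two matchings into
\[S^j=\{e\in M\mid\text{$e$ has no end in $V_j$}\}\cup\{e\in N\mid\text{both ends of $e$ are in $X_j$}\}.\]
Let $D_j$ consist of $B_j$ and the agents that share a contract of $M\cup N$ with an agent of $B_j$.
Then $|D_j|\le(2r+1)|B_j|\le3r|B_j|$.

\begin{lemma}\label{lem:hybrid}
The set $S^j$ is a matching with $|S^j\triangle M|\le h$ and $\df(S^j)\le r|D_j|$.
For $a\notin D_j$, we have $S^j_a=N_a$ if $a\in X_j$, and $S^j_a=M_a$ otherwise.
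\end{lemma}
\begin{proof}
We have $S^j_a\subseteq N_a$ for $a\in X_j$ and $S^j_a\subseteq M_a$ for all other $a$. So $S^j$ is a matching.
It arises from $M$ by removing at most $rc$ contracts and adding at most $rc$ contracts.

Let $a\notin D_j$.
If $a\in X_j$, then the other end of each contract in $N_a$ lies in $V_j\setminus B_j=X_j$. Hence $S^j_a=N_a$.
If $a\notin X_j$, then $a\notin V_j$. The other end of a contract in $M_a$ is not in $B_j$, and by the observation above it is not in $X_j$. Hence $S^j_a=M_a$.

To bound the defect, take the excuse $(a,\emptyset,E_a\setminus S^j)$ for each $a\in D_j$. These cost at most $r|D_j|$ in total.
Consider a contract $e\notin S^j$ with no end in $D_j$.
Put $T=N$ if $e$ has an end in $X_j$, and $T=M$ otherwise.
In the first case, the other end is in $X_j$ or outside $V$, and an agent outside $V$ has no contract in $M$, $N$ or $S^j$.
So in both cases $S^j_a=T_a$ holds for both ends $a$ of $e$.
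Then $e\notin T$, and the stability of $T$ shows that $e$ is not free in $S^j$ for one of its ends.
Thus $e$ has an excuse of cost zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_j=\sum_{a\in X_j}\bigl(\varphi_a(|N_a|)-\varphi_a(|M_a|)\bigr)$.
Every agent has at most $r$ contracts in any matching, so Lemma~\ref{lem:hybrid} gives $\varphi(S^j)\ge\varphi(M)+g_j-r|D_j|$.
Since the algorithm stopped at $M$, Lemmas~\ref{lem:repair} and~\ref{lem:hybrid} imply
\[\varphi(M)\ge\varphi(K(S^j))\ge\varphi(S^j)-2r|D_j|\ge\varphi(M)+g_j-3r|D_j|.\]
Therefore $g_j\le9r^2|B_j|$.
The sets $X_j$ partition $V\setminus B$, and agents outside $V$ contribute equally to $\varphi(M)$ and $\varphi(N)$.
By \eqref{eq:boundary},
\[\varphi(N)-\varphi(M)\le\sum_jg_j+r|B|\le10r^2\sum_j|B_j|\le120r^2\delta|N|=\eps|N|.\qedhere\]
\end{proof}

\section{Time Complexity}\label{sec:time}
\subsection{Running Time of Our Algorithm}
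\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,(i)]
Every matching $M$ satisfies $|\varphi(M)-\varphi(\emptyset)|\le2|E|$.
Since $\varphi$ is integer-valued, Algorithm~\ref{alg1} makes at most $4|E|$ improvements.
Each round examines at most $(|E|+1)^h$ sets $S$ and applies Theorem~\ref{thm:Fleiner} to those that are matchings.
The total time is $|E|^{O(h)}$, and $h$ is polynomial in $1/\eps$ by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Necessity of Separators}
A {\em depth-$d$ model} of the complete graph $K_t$ in a graph consists of $t$ disjoint vertex sets that are pairwise joined by an edge and each induce a connected subgraph of radius at most $d$.
We need two known results.

\begin{theorem}[Plotkin, Rao and Smith \cite{PRS94}]\label{thm:PRS}
For positive integers $\ell$ and $t$, every $n$-vertex graph has a model of $K_t$ of depth $O(\ell\log n)$, or a set of $O(n/\ell+\ell t^2\log n)$ vertices whose removal leaves components of size at most $2n/3$.
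\end{theorem}

\begin{theorem}[Irving, Manlove and O'Malley \cite{IMO09}]\label{thm:IMO}
There is $\eps_0>0$ such that it is NP-hard to find a stable matching of size at least $(1-\eps_0)\OPT$ in {\sc max-smti} instances whose lists have length at most four.
\end{theorem}

We route a hard instance through a clique model, using a gadget that stretches a contract.
Its pair of oppositely ranked contracts is the one used by Fleiner for stable flows \cite{Fleiner14}.

Let $J$ be an instance in which every agent can take any one of its contracts, but no more.
To {\em stretch} a contract $e$ with ends $w\in W$ and $f\in F$, add a firm $f'$ and a worker $w'$ of the same kind.
Replace $e$ with a contract $e_1$ between $w$ and $f'$, a contract $e_2$ between $w'$ and $f$, and two contracts $x,y$ between $w'$ and $f'$.
The contracts $e_1$ and $e_2$ take the places of $e$ in $P_w$ and $P_f$, respectively, and the new lists are
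\[P_{f'}:\ x\ \ e_1\ \ y,\qquad\qquad P_{w'}:\ y\ \ e_2\ \ x.\]

\begin{lemma}\label{lem:stretch}
Let $J'$ be the resulting instance. Then $\OPT(J')=\OPT(J)+1$, and any stable matching $M'$ of $J'$ can be turned efficiently into a stable matching of $J$ of size $|M'|-1$.
\end{lemma}
\begin{proof}
Let $M$ be stable in $J$.
If $e\in M$, replace it with $e_1$ and $e_2$. Then $x$ is not free for $w'$, and $y$ is not free for $f'$.
If $e\notin M$ and $e$ is not free for $f$, add $x$. Then $e_2$ is not free for $f$, while $e_1$ and $y$ are not free for $f'$.
If $e$ is not free for $w$, add $y$ symmetrically.
In each case we obtain a stable matching of $J'$ of size $|M|+1$.

Conversely, let $M'$ be stable in $J'$.
If $x,y\notin M'$, then $x$ is free for $f'$ and $y$ is free for $w'$. Both new agents must then be matched, so $e_1,e_2\in M'$, and we replace them with $e$.
If $x\in M'$, then $e_2$ is free for $w'$ and hence not for $f$. After $x$ is removed, $e$ is not free for $f$.
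The case $y\in M'$ is symmetric.
No other contract is affected, so the result is stable in $J$.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $J$ be a {\sc max-smti} instance with at most $n$ agents and lists of length at most four.
Given a depth-$d$ model of $K_{2n}$ in a bipartite graph $G$, one can construct in polynomial time an instance $I$ with the following properties.
\begin{itemize}
\item It has $O(n(d+1))$ contracts and partition matroids of rank at most four, and $G(I)$ is a subgraph of $G$.
\item Any stable matching of $I$ of size at least $(1-\eps)\OPT(I)$ yields a stable matching of $J$ of size at least $(1-(28d+8)\eps)\OPT(J)$.
\end{itemize}
\end{lemma}
\begin{proof}
Designate the two sides of $G$ for workers and firms.
Merge the sets of the model in pairs, and give each agent $u$ of $J$ its own merged set $Q_u$.
This set induces a subgraph of diameter at most $4d+1$ and contains an edge.
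So we can place $u$ at a vertex of $Q_u$ on the correct side.

For each contract of $J$, with ends $u$ and $v$, choose a path of length at most $8d+3$ inside $Q_u\cup Q_v$ that joins their positions.
Its length is an odd number $2j+1$.
Stretch the contract $j$ times, each time stretching the contract $e_2$ just created, and place the $2j$ new agents along the interior of the path.
A vertex of $Q_u$ lies only on paths for contracts of $u$, and the position of $u$ is interior to none of them.
Hence at most four agents are placed at any vertex.

Merge the agents at each vertex into one agent.
Its matroid is the direct sum of their matroids, and its list is the concatenation of their lists.
Circuits stay within the summands, so merging does not change the stable matchings.
The resulting instance $I$ has the first property.

Let $m$ be the number of contracts of $J$ and let $z\le(4d+1)m$ be the number of stretchings.
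A contract of $J$ shares an end with at most seven contracts, including itself, so $m\le7\,\OPT(J)$.
By Lemma~\ref{lem:stretch}, we have $\OPT(I)=\OPT(J)+z\le(28d+8)\OPT(J)$, and the distance from the optimum is preserved when a solution is mapped back to $J$.
This gives the second property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}\,(ii)]
We claim that for every positive integer $c$, there is $d\ge0$ such that some graph in $\G$ has a depth-$d$ model of $K_t$ with $t=(d+2)^c$.
Suppose that this fails for some $c$.
Apply Theorem~\ref{thm:PRS} to an $n$-vertex graph in $\G$, with $\ell=\lceil n^{1/(2c+2)}\rceil$ and $t=(d+2)^c$, where $d=O(\ell\log n)$ is the depth bound in that theorem.
We obtain a separator of size $O(n^{1-1/(2c+2)}\log^{2c+1}n)$.
The remaining components can be grouped into two parts of size at most $2n/3$.
So $\G$ has strongly sublinear separators, a contradiction.

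Now suppose that the problem can be solved in time $|E|^{O(\eps^{-b})}$ for a constant $b$.
Take $c$, $d$ and $t$ as in the claim, and put $n=\lfloor t/2\rfloor$.
The model can be restricted to $O(t^2(d+1))$ vertices and built into a circuit.
Use Lemma~\ref{lem:embed} with $\eps=\eps_0/(28d+8)$.
This gives a circuit that solves the problem of Theorem~\ref{thm:IMO} on all instances with at most $n$ agents. Its size is
\[\exp\bigl(O((d+2)^b\log t)\bigr)=\exp\bigl(O(t^{b/c}\log t)\bigr),\]
where the hidden constants do not depend on $c$.
As $c$ grows, $n\ge2^{c-1}$ tends to infinity and the size is $\exp(n^{o(1)})$.
Composing these circuits with the polynomial-time reduction of Theorem~\ref{thm:IMO} contradicts (H).
\end{proof}

\section{Approximation Schemes for Unbounded Quotas}\label{sec:quotas}
If ranks are unbounded, the market graph alone says nothing about approximability.
Merging all workers and all firms, as in Lemma~\ref{lem:embed}, turns any {\sc max-smti} instance into one whose market graph is a single edge.
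We therefore consider laminar constraints and look at the structure of the constraints themselves.

\subsection{Model and Definitions}
In the model {\sc smti-lc} of \cite{Yokoi21}, each agent $a$ has a laminar family $\laminar_a$ of subsets of $E_a$. Each $L\in\laminar_a$ has an integer quota $q(L)$, and
\[\I_a=\{S\subseteq E_a\mid|S\cap L|\le q(L)\text{ for all }L\in\laminar_a\}.\]
We call these sets {\em constraints} and regard constraints of different agents as distinct.
Let $k$ be the {\em level of nesting}, that is, the maximum length of a chain in a family $\laminar_a$.
Without loss of generality, constraints are nonempty, quotas are positive, and each contract belongs to a constraint of each of its ends.
A contract belongs to at most $2k$ constraints.

The {\em parent} of a constraint is the smallest constraint of the same agent that properly contains it, if there is one.
The {\em constraint graph} $\Gamma$ has the constraints as vertices.
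It joins each constraint to its parent and, for each contract, joins the smallest constraints of the two ends that contain it.

An instance is {\em plain} if $\laminar_a=\{E_a\}$ for all $a$ and there are no parallel contracts.
Then $k=1$ and $\Gamma=G(I)$.
Plain instances include the hospitals/residents problem with ties.

An instance is {\em $(d,D)$-geographic} if its firms are given as points of $\mathbf{R}^d$ satisfying two conditions.
Any two firms with a common worker are at $\ell_\infty$-distance at most one, and the firms in any closed axis-parallel unit cube have at most $D$ constraints in total.
The quotas and the number of workers per firm are unrestricted.

\subsection{Approximation Schemes}
\begin{theorem}\label{thm:quotas}
For every fixed $k$, the problem of finding a maximum stable matching in {\sc smti-lc} has a PTAS in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ is planar, with running time $|E|^{O(k^4/\eps)}$;
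\item[(b)] $\Gamma$ belongs to a fixed proper minor-closed class;
\item[(c)] the instance is $(d,D)$-geographic for fixed $d$ and $D$.
\end{enumerate}
For plain instances the running time is $f(\eps)|E|^{O(1)}$ in each case, and in case {\rm(a)} one can take $f(\eps)=2^{O(\eps^{-1}\log(1/\eps))}$.
\end{theorem}

\begin{theorem}\label{thm:tw}
For a plain instance whose market graph has treewidth $t\ge1$, a stable matching of size at least $(1-\eps)\OPT$ can be found in time $(t/\eps)^{O(t)}|E|^{O(1)}$.
\end{theorem}

We cannot simplify the market by deleting agents, since even an unmatched agent restricts the stable matchings of its neighbors.
Instead, we duplicate some constraints and keep checking every contract.

\begin{definition}[Splitting]
A {\em splitting} gives each constraint one or more {\em copies}. It also assigns to each contract $e$ a set $Z(e)$ consisting of exactly one copy of each constraint that contains $e$.
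A constraint with at least two copies is {\em split}.
A splitting has {\em width} $t$ if it comes with a tree decomposition of width $t$ on the copies in which each $Z(e)$ lies in a bag.
A list of splittings is {\em $\delta$-thin} if, for each constraint, the average number of copies over the list is at most $1+\delta$.
\end{definition}

\begin{lemma}\label{lem:thin}
In each case of Theorem~\ref{thm:quotas}, for $0<\delta\le1$, one can construct a $\delta$-thin list of splittings of width $t(k,\delta)$ in time $f(k,\delta)|E|^{O(1)}$.
In case {\rm(a)}, the width is $O(k^2/\delta)$ and the time is polynomial in $|E|$ and $1/\delta$.
\end{lemma}

The proof is in Appendix~\ref{app:thin}.
We next define a relaxed problem on a splitting. It describes stability by cutoffs, as is customary in college admissions \cite{BFIM10}, but allows violations at a price.

A {\em plan} is a pair $(S,\theta)$.
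Here $S$ is a set of contracts, none of which lies in a split constraint.
For each copy $x$ of a constraint $L\in\laminar_a$, the value $\theta(x)$ is either $\bot$ or a contract of $L$, called the {\em cutoff} of $x$.
If $x$ has a cutoff, we require $e\succeq_a\theta(x)$ for all $e\in S$ with $x\in Z(e)$.

Let $\load(x)=|\{e\in S\mid x\in Z(e)\}|$. This equals $|S\cap L|$, whether or not $L$ is split.
A contract $e\notin S$ is {\em exposed} if there is no copy $x\in Z(e)$ that has a cutoff with $\theta(x)\succeq_a e$, where $a$ is the agent owning $x$.
Define
\[\pen(x)=(2k+1)\bigl(\load(x)-q(L)\bigr)^+ +
\begin{cases}\bigl(q(L)-\load(x)\bigr)^+&\text{if }\theta(x)\ne\bot,\\0&\text{otherwise.}\end{cases}\]
The {\em score} of the plan is $|S|-|\{e\mid e\text{ is exposed}\}|-\sum_x\pen(x)$.

\begin{lemma}\label{lem:sound}
Given a plan, one can find in polynomial time a stable matching whose size is at least its score.
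\end{lemma}
\begin{proof}
While some constraint $L$ has $|S\cap L|>q(L)$, remove a contract of $S\cap L$ from $S$.
This decreases $|S|$ by one, exposes at most one contract, and raises the penalty by at most one at each of at most $2k-1$ other copies.
It lowers the penalty at the copy of $L$ by $2k+1$. So the score does not decrease, and we may assume that $S$ is a matching.

Cover each exposed contract by an excuse of cost at most one.
For each copy $x$ of $L\in\laminar_a$ that has a cutoff, take the excuse
\[\bigl(a,\ S\cap L,\ \{e\in L\setminus S\mid\theta(x)\succeq_a e\}\bigr).\]
Since $\rk_a(L)\le q(L)$, its cost is at most $q(L)-|S\cap L|=\pen(x)$.
These excuses cover $E\setminus S$, so the score is at most $|S|-\df(S)$.
By Lemma~\ref{lem:repair}, the matching $K(S)$ is as required.
\end{proof}

\begin{lemma}\label{lem:complete}
Any $\delta$-thin list contains a splitting with a plan $(S,\theta)$ such that $|S|\le\OPT$ and the score is at least $(1-12k^2\delta)\OPT$.
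\end{lemma}
\begin{proof}
Let $N$ be a maximum stable matching, and call a constraint $L$ {\em full} if $|N\cap L|=q(L)$.
Choose a splitting from the list uniformly at random.
Let $N^0$ be the set of contracts of $N$ that lie in split constraints, and put $S=N\setminus N^0$.
If $L$ is full, give all its copies a least preferred contract of $N\cap L$ as their cutoff. Give all other copies the value $\bot$.

Take $e\notin N$, and let $a$ be an end for which $e$ is not free.
Then $e$ lies in a full constraint of $a$; let $L$ be the smallest one.
For every $e'\in N\cap L$, we have $N_a+e-e'\in\I_a$ and hence $e'\succeq_a e$.
So $e$ is not exposed, and at most $|N^0|$ contracts are exposed in total.

Let $\mu(L)$ be the number of copies of $L$.
The penalties of the unsplit constraints add up to at most $2k|N^0|$.
The copies of a split constraint $L$ have total penalty at most $\mu(L)|N\cap L|\le2(\mu(L)-1)|N\cap L|$.
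Thinness gives $\mathbf{E}[\mu(L)-1]\le\delta$, and therefore $\mathbf{E}|N^0|\le2k\delta|N|$.
Since $\sum_L|N\cap L|\le2k|N|$, the expected score is at least
\[|N|-(2k+2)\cdot2k\delta|N|-4k\delta|N|\ge(1-12k^2\delta)|N|.\qedhere\]
\end{proof}

For plain instances, only a few cutoffs per agent need to be considered.
Number the contracts of each agent $1,2,\dots$ in order of preference, with an arbitrary order inside ties.
Call a plan {\em rounded} if each cutoff of a copy of $E_a$ has a position of the form $\min\{\lfloor(1+\delta)^j\rfloor,|E_a|\}$ with an integer $j\ge0$.
There are $O(\delta^{-1}\log|E|)$ such positions.

\begin{lemma}\label{lem:round}
Suppose that $I$ is plain and that every $n$-vertex subgraph of $G(I)$ has at most $\Delta n$ edges.
Then the plan in Lemma~\ref{lem:complete} can be made rounded at a loss of at most $(4\Delta+4)\delta\,\OPT$ in its score.
\end{lemma}
\begin{proof}
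Use the notation of the previous proof, and call an agent $a$ full if $E_a$ is full.
For such an agent, let $p_a$ be the first position in the tie containing its cutoff.
Move the cutoff to the first permitted position $p'_a\ge p_a$, so that $p'_a-p_a\le\delta p_a$.
The new cutoff is no better than the old one, so we still have a plan, with the same penalties.
A newly exposed contract has a position in $[p_a,p'_a)$ for some full agent $a$.
It remains to bound $\sum_ap_a$.

A contract in a position before $p_a$ either belongs to $N$ or is free for $a$ in $N$.
In the latter case its other end is also full, by stability.
There are at most $2|N|$ full agents, so at most $2\Delta|N|$ contracts join two of them.
Each contract is counted at most twice, and hence
\[\sum_{a\text{ full}}p_a\le2|N|+2\bigl(|N|+2\Delta|N|\bigr)=(4\Delta+4)|N|.\qedhere\]
\end{proof}

The last ingredient is a dynamic program, which is given in Appendix~\ref{app:dp}.

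\begin{lemma}\label{lem:dp}
Given a splitting of width $t\ge1$, a plan of maximum score can be found in time $|E|^{O(t)}$ times a polynomial in the size of the splitting.
If the instance is plain, then for $0<\delta\le1$ one can find, in time $(t/\delta)^{O(t)}$ times a polynomial in the size of the input, a plan whose score is at least ${\rm score}(S,\theta)-6\delta|S|$ for every rounded plan $(S,\theta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:quotas}]
Put $\delta=\eps/(12k^2)$ and construct the list of Lemma~\ref{lem:thin}.
Find a best plan on each splitting by Lemma~\ref{lem:dp}, and apply Lemma~\ref{lem:sound} to the best of them.
By Lemma~\ref{lem:complete}, the result has size at least $(1-\eps)\OPT$.
In case (a), the width is $O(k^2/\delta)=O(k^4/\eps)$.

For plain instances, the number $\Delta$ in Lemma~\ref{lem:round} is a constant in each case.
In cases (a) and (b) this is the sparsity of proper minor-closed classes, and in case (c) every worker has at most $D$ neighbors.
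Put $\delta=\eps/(4\Delta+22)$ and use the second part of Lemma~\ref{lem:dp}.
The total loss is at most $(12+(4\Delta+4)+6)\delta\,\OPT=\eps\,\OPT$.
The running times follow from Lemmas~\ref{lem:thin} and~\ref{lem:dp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Compute a tree decomposition of width $O(t)$ in time $2^{O(t)}|E|^{O(1)}$ \cite{BDDFLP16}.
The splitting in which every constraint has one copy forms a $\delta$-thin list by itself, and we can take $\Delta=t$.
Now argue as for plain instances above, with $\delta=\eps/(4t+22)$.
\end{proof}

\appendix
\section{Omitted Proofs}
\subsection{Proof of Lemma~\ref{lem:division}}\label{app:division}
Put $\sigma=(1/3)^{1-\eta}+(2/3)^{1-\eta}-1>0$, $\kappa=\beta/\sigma$, and $\psi(n)=n-\kappa n^{1-\eta}$.
Choose an integer $c=O(\delta^{-1/\eta})$ with $\beta c^{-\eta}<1/3$ and $\kappa(c/3)^{-\eta}\le\delta/(1+\delta)$.
If $|V|\le c$, take $V_1=V$.
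Otherwise start from $V$, and as long as some set has $n>c$ vertices, replace it with the sets $X$ and $Y$ of Definition~\ref{def:sep} for the subgraph it induces.
Each edge stays inside some set.

Both $|X|$ and $|Y|$ are at least $n/3$ and less than $n$, and $n\le|X|+|Y|\le n+\beta n^{1-\eta}$.
By concavity, $|X|^{1-\eta}+|Y|^{1-\eta}\ge(1+\sigma)n^{1-\eta}$.
It follows that $\psi(|X|)+\psi(|Y|)\le\psi(n)$.
Each final set has size at least $c/3$, so $|V_j|\le(1+\delta)\psi(|V_j|)$.
Therefore $\sum_j|V_j|\le(1+\delta)\psi(|V|)\le(1+\delta)|V|$.\qed

\subsection{Proof of Lemma~\ref{lem:thin}}\label{app:thin}
Cases (a) and (b) use the following observation.
Let $\Gamma'$ be a graph on the copies, with a tree decomposition of width $t'$.
Suppose that each copy has at most one {\em designated parent}, which is a neighbor in $\Gamma'$ and a copy of the parent constraint.
Suppose also that each $Z(e)$ consists of two adjacent copies and their designated ancestors.
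Add to each bag the designated ancestors of its members.
A copy together with its designated descendants induces a connected subgraph of $\Gamma'$, so the result is again a tree decomposition.
It shows that the splitting has width at most $k(t'+1)$.

\medskip\noindent{\bf Case (a).}
Partition $\Gamma$ into breadth-first layers, and put $p=\lceil2k/\delta\rceil$.
For each shift $i\in\{0,\dots,p-1\}$, group the layers into blocks of $p$ consecutive layers whose first indices are congruent to $i$ modulo $p$.
The constraints containing a contract form a path in $\Gamma$ with at most $2k$ vertices.
Assign the contract to the block containing the lowest layer met by this path.
For each block, create one copy of each constraint containing a contract assigned to the block, and use these copies in the sets $Z(e)$ of those contracts.

A constraint in layer $j$ is copied only by blocks that meet the layers $j-2k+1,\dots,j$.
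It therefore has at most two copies, and it has two for fewer than $2k$ of the shifts.
So the list is $\delta$-thin.

The constraints copied by one block are closed under taking parents and lie in at most $p+2k$ consecutive layers.
In a planar graph, such layers induce a subgraph of treewidth $O(p)$, and a decomposition of this width can be found in polynomial time \cite{Baker94,Eppstein00}.
Let $\Gamma'$ be the disjoint union of the subgraphs induced by the copied constraints, with the obvious designated parents.
The observation gives width $O(kp)=O(k^2/\delta)$.

\medskip\noindent{\bf Case (b).}
We use the following theorem of Dvo\v{r}\'ak \cite{Dvorak18}.
Fix a proper minor-closed class, an integer $k\ge1$ and $\delta>0$.
For an $n$-vertex graph $\Gamma$ in the class, one can compute in time $f(k,\delta)n^{O(1)}$ a list of triples $(\Gamma',\pi,\ell)$ with these properties:
\begin{itemize}
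\item $\Gamma'$ has treewidth bounded in terms of $k$ and $\delta$, the map $\pi$ is a homomorphism from $\Gamma'$ to $\Gamma$, and $\ell\colon V(\Gamma')\to\{0,\dots,k\}$;
\item each vertex of $\Gamma$ has a preimage $x$ with $\ell(x)=k$, and its average number of preimages over the list is at most $1+\delta$;
\item if $\ell(x)\ge1$ and $v$ is a neighbor of $\pi(x)$, then $x$ has a neighbor $y$ with $\pi(y)=v$ and $\ell(y)\ge\ell(x)-1$.
\end{itemize}
Take the preimages of a constraint as its copies.
If $\ell(x)\ge1$ and $\pi(x)$ has a parent, use the third property to choose a designated parent of $x$.
For a contract $e$, let $L$ and $L'$ be the smallest constraints of its two ends that contain it.
Choose a copy $x$ of $L$ with $\ell(x)=k$ and an adjacent copy $y$ of $L'$ with $\ell(y)\ge k-1$.
A constraint has at most $k-1$ proper ancestors, so following designated parents from $x$ and $y$ reaches a copy of each ancestor of $L$ and $L'$.
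Let $Z(e)$ consist of $x$, $y$ and these copies.
Compute a decomposition of $\Gamma'$ by \cite{BDDFLP16} and apply the observation.

\medskip\noindent{\bf Case (c).}
Let $p=\lceil d\,2^{d+1}/\delta\rceil$.
For each $i\in\{0,\dots,p-1\}$, partition $\mathbf{R}^d$ into half-open cubes of side $p$ with corners in $(i,\dots,i)+p\mathbf{Z}^d$.
Fix one adjacent firm for each worker, and assign the worker and her contracts to the cube containing that firm.
Constraints of workers have one copy.
For each cube, create one copy of each firm constraint containing a contract assigned to the cube, and use these copies for those contracts.

A constraint of a firm is copied only by cubes within distance one of the firm.
There are at most $2^d$ such cubes, and there is more than one for at most $2d$ shifts.
So the list is $\delta$-thin.

One cube creates at most $D(p+2)^d$ copies of firm constraints.
Take a bag consisting of these copies.
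For each constraint of a worker assigned to the cube, take a further bag consisting of these copies, the constraint and its ancestors.
Attach it to the bag of its parent, or to the first bag if it has no parent.
Joining the resulting trees gives width at most $D(p+2)^d+k$.\qed

\subsection{Proof of Lemma~\ref{lem:dp}}\label{app:dp}
Convert the tree decomposition into a rooted one whose root and leaves have empty bags, and whose other nodes are of four types.
A node introduces a copy, forgets a copy, joins two children with equal bags, or introduces a contract $e$ with $Z(e)$ contained in its bag.
Each contract is introduced exactly once.

A {\em partial plan} at a node fixes $\theta$ on the copies occurring in its subtree, and decides which of the contracts introduced there belong to $S$.
Its {\em partial score} counts the selected and exposed contracts among these, and the penalties of the forgotten copies.
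Its {\em signature} records the value of $\theta$ and the current load of each copy in the bag.

Whether a contract may be selected, and whether it is exposed if not selected, depends only on the splitting and on the values of $\theta$ on $Z(e)$.
The load of a copy is final when the copy is forgotten.
At a join, the two partial plans must agree on $\theta$ on the bag, and their loads and partial scores are added.
Hence it suffices to keep one partial plan of maximum partial score for each signature.
There are at most $(|E|+1)^{2(t+1)}$ signatures, which proves the first statement.

\medskip
Now let the instance be plain, and let $n$ be the size of the input.
Before the conversion, replace the decomposition with a binary one of width at most $3t+2$ and depth $O(\log n)$ \cite{BH98}.
Distinct contracts have distinct pairs $Z(e)$, so a bag contains $O(t^2)$ of these pairs.
The converted decomposition therefore has depth $H=O(t^2\log n)$.
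Put $\rho=\delta/(2H)$, so that $(1+\rho)^H\le1+\delta$.

Allow only the cutoffs of rounded plans.
In a signature, replace each positive load $z$ with $\lfloor\log_{1+\rho}z\rfloor$, and keep a separate symbol for load zero.
At each node, extend or combine the partial plans stored at its children in all possible ways, and again store a best one for each signature.
The stored partial plans retain their exact loads and scores.

Fix a rounded plan $P=(S,\theta)$.
We claim that a node of height $i$ stores a partial plan with the following properties.
\begin{enumerate}
\item It agrees with $\theta$ on the bag.
\item Each load in the bag is within a factor $(1+\rho)^i$ of the corresponding current load in $P$.
\item Its partial score is at least that of $P$ minus $3\delta\sum_x\load_P(x)$, where $x$ ranges over the forgotten copies.
\end{enumerate}
The claim is trivial at the leaves.
At any other node, take the partial plans given by induction at the children and make the same decision as $P$.
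This is permitted by the first property.
Adding one to two loads, or adding corresponding loads at a join, preserves a bound on their ratio.
When $x$ is forgotten, its load differs from $\load_P(x)$ by at most $\delta\,\load_P(x)$.
Since $k=1$, the penalty is $3$-Lipschitz in the load, so the additional loss is at most $3\delta\,\load_P(x)$.
Finally, passing to the stored plan with the same signature changes each load by a factor of at most $1+\rho$ and does not lower the partial score.
This proves the claim.

We have $\sum_x\load_P(x)=2|S|$, so the plan stored at the root has score at least ${\rm score}(P)-6\delta|S|$.
The number of signatures is $(t\delta^{-1}\log n)^{O(t)}$.
If $\log n\le t^2$, then $(\log n)^{O(t)}\le(2t)^{O(t)}$, and otherwise $(\log n)^{O(t)}=n^{o(1)}$.
Hence the running time is $(t/\delta)^{O(t)}n^{O(1)}$.\qed

\end{document}
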